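\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\dist}{dist}
\newcommand{\Kat}{Kat\v{e}tov}

\newtheorem{thmb}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title{Distance sets of Urysohn metric spaces:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call a complete separable metric space $U$ an \emph{Urysohn metric space} if isometries between its finite subspaces extend to isometries of $U$ onto itself, and if it contains a copy of every separable metric space all of whose distances occur in $U$. Sauer determined the distance sets of these spaces and showed that each such space is determined by its distance set.

We give a short, self-contained proof of this theorem. It has three steps: (1) The 4-values condition allows \Kat\ functions to be extended. (2) Realizing a dense set of these functions and completing gives a space in which all of them are realized approximately. (3) One Cauchy sequence argument makes the realizations exact. The same argument shows that a distance set which accumulates at $0$ has to be closed.
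\end{abstract}

\section{Introduction}

Urysohn \cite{Ury} constructed a complete separable homogeneous metric space into which all separable metric spaces embed. Its distances are all the non-negative reals, and one may ask which other sets of distances admit such a space. Delhomm\'e, Laflamme, Pouzet and Sauer \cite{DLPS} answered the analogous question for countable spaces by means of the 4-values condition. Sauer \cite{Sa} then answered it for complete separable spaces. Camerlo, Marcone and Motto Ros \cite[Theorem 4.14]{CMM} added further equivalent conditions and reproved necessity by descriptive set theory. For existence they rely on \cite{Sa}, and we know of no other proof of that part in the literature.

Write $\dist(M)$ for the set of values of the metric of $M$. An \emph{isometry} is a distance preserving map, not necessarily onto. Two definitions are needed to state the result.

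\begin{defin}\label{def:ury}
A metric space $M$ is \emph{homogeneous} if each isometry from a finite subspace of $M$ into $M$ is the restriction of an isometry of $M$ onto $M$. An \emph{Urysohn metric space} is a complete, separable, homogeneous space $U$ such that every separable metric space $N$ with $\dist(N)\subseteq\dist(U)$ admits an isometry into $U$.
\end{defin}

\begin{defin}\label{def:4v}
A triple $(r,a,b)$ of non-negative reals is \emph{metric} if each entry is at most the sum of the other two, or equivalently if $|a-b|\le r\le a+b$. A set $R\subseteq[0,\infty)$ satisfies the \emph{4-values condition} if, for all $r,a,b,a',b'\in R$ such that $(r,a,b)$ and $(r,a',b')$ are metric, there is $s\in R$ such that $(s,a,a')$ and $(s,b,b')$ are metric.
\end{defin}

We give a new proof of the following.

\begin{thmb}[Sauer \cite{Sa}]\label{thm:main}
(See Theorems \ref{thm:ext} and \ref{thm:exist}.) Let $0\in R\subseteq[0,\infty)$. An Urysohn metric space with distance set $R$ exists if and only if $R$ satisfies the 4-values condition and one of the following holds:
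\begin{enumerate}
\item[(i)] $0$ is a limit point of $R$, and $R$ is closed;
\item[(ii)] $0$ is not a limit point of $R$, and $R$ is countable.
\end{enumerate}
When the space exists, it is unique up to isometry.
\end{thmb}

The difficult part is existence in case (i). The proof in \cite{Sa} selects a countable dense set $T\subseteq R$ which again satisfies the 4-values condition, and completes the Fra\"{\i}ss\'e limit of the finite spaces with distances in $T$. It must then recover $R$ from $T$. For this it places nearly isometric finite spaces close to each other (Lemmas 4.1 and 4.2 there), proves that the completion is homogeneous and finds its finite subspaces (Theorems 4.1 and 4.3), and rounds metrics from $R$ into $T$ by analysing the points of $R$ which are isolated from the right (Lemmas 4.3--4.5). That $R$ has to be closed is shown separately (Lemma 4.6).

None of these steps occurs below, because we never choose a dense set of distances. We choose a dense set of \emph{one-point extensions}. The extensions of an $n$-point space by a point with distances in $R$ form a subset of $\mathbb R^n$. Whatever this subset looks like, it is separable, and its members already obey the triangle inequality. So no metric has to be rounded, and nothing about the structure of $R$ has to be proved. A single lemma on limits of extensions, Lemma \ref{lem:exact}, then yields both the existence of the space and the closedness of $R$.

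The tools are old. Theorem \ref{thm:ext} is the standard back-and-forth argument, see \cite{Ury} and \cite[Section 2]{Sa}, and the coding of extensions by functions is associated with \Kat\ \cite{Kat}. Lemmas \ref{lem:nec} and \ref{lem:extend} are the amalgamation argument of \cite{DLPS}. For $R=[0,\infty)$, the passage from approximate to exact realizations in the completion goes back to Urysohn, see the account in \cite{Mel}, and dense sets of extensions are used by Vershik \cite{Ver} to build universal distance matrices. Our contribution is to arrange this classical scheme so that it never leaves a given set $R$, and so that it also proves necessity. We include all proofs and assume no result from these papers. The further theorems of \cite{Sa}, on infinite amalgams and on completions of spaces whose distance set is not closed, are neither used nor reproved.

\section{Notation and \Kat\ functions}

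Fix a set $R$ with $0\in R\subseteq[0,\infty)$. An \emph{$R$-space} is a non-empty metric space $M$ with $\dist(M)\subseteq R$. All metrics are denoted by $d$, and $d_x$ is the function $u\mapsto d(x,u)$. The letter $F$ always stands for a finite $R$-space. For real functions $f,g$ whose domains contain $F$, let
\[
\|f-g\|_F=\max_{u\in F}|f(u)-g(u)|.
\]

\begin{defin}
A \emph{\Kat\ function} on $F$ is a function $f:F\to R$ such that the triple $(d(u,v),f(u),f(v))$ is metric for all $u,v\in F$. These functions form a set $K(F)$, whose closure in $\mathbb R^F$ is written $\overline{K(F)}$. A point $x$ of a space containing $F$ \emph{realizes} $f\in\mathbb R^F$ if $d_x=f$ on $F$.
\end{defin}

The members of $\overline{K(F)}$ satisfy the same triangle inequalities as those of $K(F)$. So they are 1-Lipschitz, and if one of them vanishes at $u\in F$, then $u$ realizes it. If $f\in K(F)$ has no zero, then adding a new point $p$ with $d(p,u)=f(u)$ for $u\in F$ gives an $R$-space $F\cup\{p\}$.

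\begin{defin}
An $R$-space $M$ has the \emph{extension property} if for all $F\subseteq M$, every $f\in K(F)$ is realized in $M$. It has the \emph{approximate extension property} if for all $F\subseteq M$, $f\in K(F)$ and $\epsilon>0$ there is $x\in M$ with $\|d_x-f\|_F<\epsilon$.
\end{defin}

For a single point $u$ the set $K(\{u\})$ is just $R$. Hence the extension property implies $\dist(M)=R$.

\begin{thm}\label{thm:ext}
The Urysohn metric spaces with distance set $R$ are exactly the complete separable $R$-spaces with the extension property. Any two of them are isometric.
\end{thm}

\begin{proof}
Let $M$ be an Urysohn metric space with $\dist(M)=R$, let $F\subseteq M$ and let $f\in K(F)$. We may assume that $f$ has no zero. Embed the corresponding space $F\cup\{p\}$ into $M$. By homogeneity we may take the embedding to be the identity on $F$, and then the image of $p$ realizes $f$.

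Conversely, let $M$ be a complete separable $R$-space with the extension property. Let $\varphi$ be an isometry from a finite subset $A$ of an $R$-space $N$ into $M$. Then $\varphi$ extends to any further point $q\in N$: send $q$ to a realization of the \Kat\ function $\varphi(u)\mapsto d(q,u)$, or to any point if $A$ is empty. If $N$ is separable, repeating this step embeds a countable dense subset of $N$. As $M$ is complete, all of $N$ embeds.

Suppose that $N$ too is complete and separable and has the extension property. Apply the step alternately to $\varphi$ and to its inverse, along dense sequences of $N$ and of $M$. This extends $\varphi$ to an isometry between dense subsets, and hence to an isometry of $N$ onto $M$. The case $N=M$ shows that $M$ is homogeneous, and the case $A=\emptyset$ gives uniqueness.
\end{proof}

\section{The 4-values condition}

We first check that Definition \ref{def:4v} agrees with the two formulations in \cite{Sa}. Definition 3.2 there assumes that $a$ is the largest of $a,b,a',b'$. This is no restriction, since we may exchange $(a,b)$ with $(a',b')$, and $(a,a')$ with $(b,b')$. Definition 1.3 there, which concerns two triangles with a common side, is our condition with all six numbers required to be positive. This makes no difference either. If one of $a,b,a',b'$ vanishes, say $a=0$, then $s=a'$ works. If $r=0$, then $s=\max\{a,a'\}$ works. If $a,b,a',b'$ are positive and $s=0$ works, then so does $s=\min\{a,b\}$.

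\begin{lem}\label{lem:nec}
If some $R$-space $M$ has the extension property, then $R$ satisfies the 4-values condition.
\end{lem}

\begin{proof}
Let $(r,a,b)$ and $(r,a',b')$ be metric triples in $R$. Take $v,w\in M$ with $d(v,w)=r$. By the extension property there is a point $p$ at distances $a,b$ from $v,w$, and a point $q$ at distances $a',b'$ from $v,w$. Put $s=d(p,q)$.
\end{proof}

\begin{lem}\label{lem:extend}
Let $R$ satisfy the 4-values condition and let $F\subseteq G$ be finite $R$-spaces. Then every $f\in K(F)$ extends to a member of $K(G)$.
\end{lem}

\begin{proof}
By induction we may assume $G=F\cup\{q\}$ with $q\notin F$. Choose $v\in F$ maximizing $|f(v)-d_q(v)|$ and $w\in F$ minimizing $f(w)+d_q(w)$. The triples $(d(v,w),f(v),f(w))$ and $(d(v,w),d_q(v),d_q(w))$ are metric. So there is $s\in R$ for which $(s,f(v),d_q(v))$ and $(s,f(w),d_q(w))$ are metric. For every $u\in F$,
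\[
|f(u)-d_q(u)|\le|f(v)-d_q(v)|\le s\le f(w)+d_q(w)\le f(u)+d_q(u).
\]
Hence we may put $f(q)=s$.
\end{proof}

\begin{lem}\label{lem:chain}
Let $R$ satisfy the 4-values condition. There is a chain of finite $R$-spaces $X_0\subseteq X_1\subseteq\cdots$, with union $X$, such that for every $n$ the functions in $K(X_n)$ which are realized in $X$ are dense in $K(X_n)$. If $R$ is countable, we can arrange that every function in every $K(X_n)$ is realized in $X$.
\end{lem}

\begin{proof}
Let $X_0$ be a point, and suppose that $X_n$ has been defined. Being a subset of $\mathbb R^{X_n}$, the set $K(X_n)$ contains a dense sequence $f_{n,0},f_{n,1},\dots$. If $R$ is countable, let this sequence list all of $K(X_n)$.

To obtain $X_{n+1}$ from $X_n$, treat the finitely many functions $f_{m,k}$ with $m,k\le n$ in turn. Extend the function to the finite space built so far by Lemma \ref{lem:extend}. If the extension has a zero, it is already realized. If not, add a point which realizes it. In the end every $f_{m,k}$ is realized in $X$.
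\end{proof}

\section{Completion and exact realization}

\begin{lem}\label{lem:approx}
Let $R$ be closed and satisfy the 4-values condition. Then the completion $M$ of the space $X$ of Lemma \ref{lem:chain} is a separable $R$-space with the approximate extension property.
\end{lem}

\begin{proof}
The space $M$ is separable because $X$ is countable, and it is an $R$-space because $R$ is closed. Let $F\subseteq M$, $f\in K(F)$ and $\epsilon>0$. Choose $n$ so that for each $u\in F$ there is $u'\in X_n$ with $d(u,u')<\epsilon$. By Lemma \ref{lem:extend}, extend $f$ to $g\in K(F\cup X_n)$. By Lemma \ref{lem:chain} there is $x\in X$ with $\|d_x-g\|_{X_n}<\epsilon$. Both $d_x$ and $g$ are 1-Lipschitz, so for $u\in F$,
\[
|d_x(u)-f(u)|\le|d_x(u')-g(u')|+2d(u,u')<3\epsilon. \qedhere
\]
\end{proof}

The next lemma assumes neither that $R$ is closed nor that it satisfies the 4-values condition.

\begin{lem}\label{lem:exact}
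Let $0$ be a limit point of $R$, and let $M$ be a complete $R$-space with the approximate extension property. Then for all $F\subseteq M$, every $f\in\overline{K(F)}$ is realized in $M$.
\end{lem}

\begin{proof}
We may assume $\min f>0$. For $n\ge0$ choose $r_n\in R$ with $0<r_n<2^{-n}\min f$. We construct points $x_n\in M$ with
\begin{equation}\label{eq:seq}
\|d_{x_n}-f\|_F<r_n\qquad\text{and}\qquad d(x_n,x_{n+1})<r_n+r_{n+1}.
\end{equation}
Since $\sum r_n<\infty$, these points form a Cauchy sequence, and its limit realizes $f$.

The point $x_0$ is given by the approximate extension property, applied to a member of $K(F)$ close to $f$. Suppose that $x_n$ has been found. Then $\|d_{x_n}-f\|_F<r_n<\min f$, and in particular $x_n\notin F$. These inequalities are strict, so any $g\in K(F)$ close enough to $f$ satisfies
\[
\|d_{x_n}-g\|_F<r_n<\min g\qquad\text{and}\qquad\|g-f\|_F<\tfrac12r_{n+1}.
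\]
Fix such a $g$. For every $u\in F$ we have
\[
|d(x_n,u)-g(u)|<r_n<d(x_n,u)+g(u).
\]
Thus putting $g(x_n)=r_n$ extends $g$ to a member of $K(F\cup\{x_n\})$. Choose $x_{n+1}\in M$ with $\|d_{x_{n+1}}-g\|_{F\cup\{x_n\}}<\frac12r_{n+1}$. Then $\|d_{x_{n+1}}-f\|_F<r_{n+1}$ and $d(x_n,x_{n+1})<r_n+r_{n+1}$, as required in (\ref{eq:seq}).
\end{proof}

\begin{thm}\label{thm:exist}
An Urysohn metric space with distance set $R$ exists if and only if $R$ satisfies the 4-values condition and one of the conditions (i), (ii) of Theorem \ref{thm:main}.
\end{thm}

\begin{proof}
Let $U$ be such a space. It has the extension property by Theorem \ref{thm:ext}, so $R$ satisfies the 4-values condition by Lemma \ref{lem:nec}. If $0$ is a limit point of $R$, apply Lemma \ref{lem:exact} to a single point $F=\{u\}$ of $U$. It says that every number in the closure of $R$ is a distance from $u$, so $R$ is closed. If $0$ is not a limit point of $R$, then $U$ is discrete and separable. Hence $U$ is countable, and so is $R$.

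Conversely, let $R$ satisfy the 4-values condition and take $X$ from Lemma \ref{lem:chain}. By Theorem \ref{thm:ext} it suffices to find a complete separable $R$-space with the extension property. In case (i), the completion of $X$ is such a space by Lemmas \ref{lem:approx} and \ref{lem:exact}. In case (ii), $X$ itself is one. It is countable, and it is complete because its Cauchy sequences are eventually constant. Any $F\subseteq X$ lies in some $X_n$, and by Lemma \ref{lem:extend} any $f\in K(F)$ extends to a member of $K(X_n)$, which is realized in $X$.
\end{proof}

Together with the uniqueness in Theorem \ref{thm:ext}, this proves Theorem \ref{thm:main}.

\section{Examples}

\begin{example}
Suppose that $|a-b|\in R$ for all $a,b\in R$. Then $R$ satisfies the 4-values condition, with $s=\max\{|a-a'|,|b-b'|\}$. Indeed $a\le b+r\le b+a'+b'$, so by symmetry $|a-a'|\le b+b'$ and $|b-b'|\le a+a'$. For $R=[0,\infty)$ and $R=[0,1]$ the construction therefore produces Urysohn's original space and the Urysohn sphere.
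\end{example}

\begin{example}
Lemma \ref{lem:exact} needs arbitrarily small positive distances. The closed set $R=\{0\}\cup[1,2]$ satisfies the 4-values condition, because all triples in $[1,2]$ are metric. The space $X$ of Lemma \ref{lem:chain} is complete, and it has the approximate extension property by Lemma \ref{lem:approx}. But it is countable, so it misses all but countably many of the distances in $R$.
\end{example}

\begin{example}
Lemma \ref{lem:approx} applies the 4-values condition to distances in the completion, so it is not enough to know the condition for a dense subset of $R$. As shown in \cite[Example 5.3]{Sa}, the set $(\mathbb Q\cap[0,1))\cup\{2\}$ satisfies the condition, but its closure $[0,1]\cup\{2\}$ does not. In the closure, the metric triples $(1,2,1)$ and $(1,\frac12,\frac12)$ force $s=\frac32$.
\end{example}

\end{document}
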